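\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dip}{\upsilon}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Absolutely continuous spectrum]{The optimal Sobolev range for the absolutely continuous spectrum of generalized indefinite strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the absolutely continuous spectrum of the isospectral problem of the two-component Camassa--Holm system is essentially supported on $(-\infty,-1/2]\cup[1/2,\infty)$ whenever the velocity $u$ and the energy measure $\mu$ satisfy $\mu-1\in H^{-2}$ and $u(1+\mu)\in H^{-1}$. On a half-line, these conditions are equivalent to a Lieb--Thirring bound together with a weighted Szeg\H{o} condition. We also determine all exponents $(s,t)$, endpoints included, for which $u\in H^s$ and $\mu-1\in H^t$ preserve the absolutely continuous spectrum.
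\end{abstract}

\maketitle

\section{Introduction}

By a \emph{pair} $(u,\dip)$ we mean a real function $u\in H^1_{\rm loc}$ and a non-negative, locally finite Borel measure $\dip$, either on $\R$ or on $[0,\infty)$. This article is about the spectral problem
\begin{align}\label{eq:SP}
 -g''+\frac14 g & = z\,\omega\, g+z^2\dip\, g, & \omega & =u-u''.
\end{align}
On a half-line, a change of variables turns \eqref{eq:SP} into a generalized indefinite string \cite{EK16,EK21}. It is also the isospectral problem of the two-component Camassa--Holm system \cite{CI}, whose conservative solutions are described by $u$ and the \emph{energy measure}
\[
 \mu=u^2+u'^2+\dip.
\]
Functions are identified with measures throughout, so that $1$ stands for the Lebesgue measure.

Put $E=(-\infty,-1/2]\cup[1/2,\infty)$. We say that a pair on $\R$ has \emph{property} (AC) if the essential spectrum of \eqref{eq:SP} is $E$ and the absolutely continuous spectrum has multiplicity two and essential support $E$. Eckhardt, Kostenko and Kukuljan \cite[Theorem~1.1]{EKK} established (AC) under the assumptions
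\begin{align}\label{eq:old}
 u & \in H^1, & \rho-1 & \in L^2, & \int d\dip_{\rm s} & <\infty,
\end{align}
where $\dip=\rho^2+\dip_{\rm s}$ is the Lebesgue decomposition. These ask for $u'$ and $\dip-1$ to be small separately and in strong norms. Our main result only needs the sum $\mu$ to be close to $1$, and only in a weak norm.

\begin{theorem}\label{thm:main}
A pair on $\R$ has property {\rm (AC)} if
\begin{align}\label{eq:new}
 \mu-1 & \in H^{-2}, & u\,(1+\mu) & \in H^{-1}.
\end{align}
\end{theorem}

This criterion settles the problem on the Sobolev scale.

\begin{theorem}\label{thm:range}
Let $s$, $t\in\R$. Every pair with $u\in H^s(\R)$ and $\mu-1\in H^t(\R)$ has property {\rm (AC)} if and only if
\begin{align}\label{eq:range}
 t\ge-1\ \text{ and }\ s\ge-1,\qquad\text{or}\qquad -2\le t<-1\ \text{ and }\ s\ge\frac{1+t}{1+2t}.
\end{align}
For all other $(s,t)$, there is such a pair with no absolutely continuous spectrum in $E$.
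\end{theorem}

In particular, when $u\in H^1$, the assumptions on $\dip$ in \eqref{eq:old} can be replaced by $\dip-1\in H^{-2}$, and the exponent $-2$ is best possible.

Condition \eqref{eq:old} implies \eqref{eq:new}, since finite measures belong to $H^{-1}$. To see how much wider \eqref{eq:new} is, divide $\R$ into consecutive intervals of lengths $d_j$ with $\sum d_j^5<\infty$. Then \eqref{eq:new} holds if $u=0$ and $\dip$ consists of the masses $d_j$ placed at the midpoints. It also holds if $\dip=0$ and $u$ is piecewise linear with slopes $\pm1$, vanishes at the endpoints and has mean zero on each interval. In both cases $\rho$ vanishes identically.

The closest earlier result is a theorem of Killip--Simon type by Eckhardt and Kostenko \cite[Theorem~II]{EK24}. It shows that, on a half-line, \eqref{eq:old} is equivalent to a Lieb--Thirring bound and a Szeg\H{o} condition with the weight $\sqrt{4\lambda^2-1}\,|\lambda|^{-3}$. The Szeg\H{o} theorems of Bessonov and Denisov \cite{BD20,BD21}, which concern spectra without a gap, use a weight with the same decay at infinity. To get past \eqref{eq:old}, we replace the exponent $3$ by $2n+1$ and give a necessary and sufficient condition for every $n\ge2$. For $n=2$ it reads $u\in L^2$, $\mu-1\in H^{-1}$, and for $n=3$ it is exactly \eqref{eq:new}. For $n\ge4$ it is the boundedness of an explicit integral, which we have not reduced to a condition on norms.

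The use of trace formulas for this purpose goes back to Deift and Killip \cite{DK}. We take the semicontinuity of entropy and the step-by-step argument from \cite{KS,SZ}; they were adapted to strings in \cite{EK24}. Our criterion for general $n$ is an analogue of the one for Jacobi matrices in \cite{NPVY}. The counterexamples are sparse perturbations in the tradition of \cite{Pe,KLS} (see \cite{LSW} for potentials in $H^{-1}_{\rm loc}$), combined with an argument of Last and Simon \cite{LS}. The main new points are the coercivity of the third trace formula and the analysis of the product $u\mu$, which is responsible for the curved part of the boundary in \eqref{eq:range}.

Section~\ref{sec:pre} collects background material and Section~\ref{sec:res} states the half-line results, which are proved in Sections~\ref{sec:p1} and~\ref{sec:p2}. Theorems~\ref{thm:main} and~\ref{thm:range} are derived in Section~\ref{sec:CH}.

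\section{Generalized indefinite strings}\label{sec:pre}

Functions of locally bounded variation are taken to be left-continuous, $\int_x^y$ means integration over $[x,y)$, and $[z^j]$ denotes the $j$-th Taylor coefficient at zero. A function or measure on $[0,\infty)$ is said to be in $H^r$, $r\le0$, if its extension by zero is in $H^r(\R)$. We write $D=1-\partial_x$ and
\[
 D^{-1}\chi(x)=\int_x^\infty \E^{x-y}d\chi(y)
\]
for uniformly locally finite measures $\chi$. Such a measure is in $H^{-j}$ if and only if $D^{-j}\chi\in L^2$.

A pair is called \emph{bounded} if $\sup_x\mu([x,x+1))<\infty$. In this case $u$ is bounded and uniformly continuous. Testing against translates of a bump function shows that a pair is bounded as soon as $\mu-1\in H^t$ for some $t$. Constants $C$ may depend on the pair and on $n$, but not on the points $x$, $y$, $t$.

For a bounded pair on $\R$, equip $H^1(\R)\times L^2(\R;\dip)$ with the squared norm $\int|f_1'|^2+\frac14|f_1|^2dx+\int|f_2|^2d\dip$. The quadratic form $\omega(|f_1|^2)+2\re\int f_1\overline{f_2}\,d\dip$ defines a bounded self-adjoint operator $K$, and the spectrum of \eqref{eq:SP} is that of the linear relation $K^{-1}$. The compression of $K$ to the subspace $\{f_1(0)=0\}$ of codimension one is the direct sum of two half-line operators $K_\pm$. By the theorems of Weyl and Kato--Rosenblum, $K$ and $K_-\oplus K_+$ have the same essential spectrum and unitarily equivalent absolutely continuous parts. Until Section~\ref{sec:CH}, we therefore fix a bounded pair on $[0,\infty)$.

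Let us set
\begin{align*}
 q & =u+u', & \nu & =q^2+\dip=\mu+(u^2)'.
\end{align*}
For $z\ne0$, equation \eqref{eq:SP} for $g=\psi_1$ is equivalent to the system
\begin{align}\label{eq:sys}
 \psi_1' & =\bigl(zq-\tfrac12\bigr)\psi_1+z\psi_2, & \psi_2' & =-z\nu\psi_1+\bigl(\tfrac12-zq\bigr)\psi_2 .
\end{align}
Its transfer matrices are real entire functions with determinant one. By Gronwall's inequality, their norm over an interval of length $\ell$ is at most $\exp(C(1+\ell)(1+|z|))$. Every solution satisfies
\begin{align}\label{eq:lag}
 \bigl(\im \psi_2\overline{\psi_1}\bigr)'=-\im z\,\bigl(|q\psi_1+\psi_2|^2+|\psi_1|^2\dip\bigr).
\end{align}

We use the following facts from \cite[Sections~4 and~5]{EK16} and \cite[Section~7]{EK21}. The substitution $f(t)=g(\log(1+t))\sqrt{1+t}$ transforms the half-line problem into a generalized indefinite string of infinite length. For non-real $z$ there is a solution $\psi$, unique up to a factor, with $\psi_1\in H^1\cap L^2(\dip)$. The quotient
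\[
 m(z,x)=\frac{\psi_2(z,x)}{\psi_1(z,x)}
\]
is a Herglotz--Nevanlinna function of $z$, and $u(0)+m(\,\cdot\,,0)$ is the Weyl--Titchmarsh function of the string. The measure $\sigma$ in its integral representation is a spectral measure for the relation $K_+^{-1}$, whose spectrum is simple.

The function $M=m/z$ satisfies the Riccati equation
\begin{align}\label{eq:ric}
 DM & =\nu+2zqM+z^2M^2, & \frac{\psi_1'}{\psi_1} & =-\frac12+zq+z^2M.
\end{align}
Conversely, if $r>0$ is small and $|z|\le r$, then the contraction principle yields a bounded solution of $M=D^{-1}(\nu+2zqM+z^2M^2)$, and the corresponding $\psi_1$ decays exponentially. Hence $M(z,x)$ is analytic for $|z|\le r$ and bounded there, uniformly in $x$. Its Taylor coefficients $p_j=[z^j]M$ are given by
\begin{align*}
 p_0 & =D^{-1}\nu, & p_j & =D^{-1}\Bigl(2qp_{j-1}+\sum_{i=0}^{j-2}p_ip_{j-2-i}\Bigr).
\end{align*}
If two bounded pairs have the same $q$ and $\dip$ on $[t,y)$, then $\Delta=M-\tilde M$ solves $\Delta'=(1-2zq-z^2(M+\tilde M))\Delta$ there. After decreasing $r$, we get
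\begin{align}\label{eq:stab}
 |\Delta(z,t)|\le C\E^{-(y-t)/2}|\Delta(z,y)|,\qquad |z|\le r.
\end{align}

For an interval $J=[x,y)$, the \emph{truncated pair} on $\R$ has the coefficients $(q_J,\dip_J)$ equal to $(q,\dip)$ on $J$ and to $(0,1)$ elsewhere, with $u_J(t)=\int_{-\infty}^t\E^{s-t}q_J(s)ds$. All objects attached to it carry the index $J$. The bounds above hold for these pairs uniformly in $J$.

\section{Absolutely continuous spectrum}\label{sec:res}

\begin{example}
Let $\kappa(z)=\sqrt{1-4z^2}$ be the branch on $\C\setminus E$ with $\kappa(0)=1$. For $q=0$ and $\dip=1$, the system \eqref{eq:sys} has the solutions $(1,m_0^{\pm1})\E^{\mp\kappa x/2}$, where
\[
 m_0(z)=zM_0(z)=\frac{1-\kappa(z)}{2z}.
\]
Thus $m=m_0$. For $\lambda\in E$, the boundary values from above are $\kappa(\lambda)=-\I\operatorname{sgn}(\lambda)\sqrt{4\lambda^2-1}$ and $\im m_0(\lambda)=|\kappa(\lambda)/2\lambda|$. The spectrum is $E$ and is purely absolutely continuous.
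\end{example}

Let $w_n(\lambda)=|4\lambda^2-1|^{1/2}|\lambda|^{-2n-1}$. We say that $\sigma$ satisfies \emph{condition} $(\mathrm S_n)$ if the part of its support in $(-1/2,1/2)$ consists of isolated points $\lambda_j\neq0$ and
\begin{align*}
 \sum_j\Bigl(\frac12-|\lambda_j|\Bigr)^{3/2} & <\infty, & \int_E w_n(\lambda)\log\sigma'(\lambda)\,d\lambda & >-\infty,
\end{align*}
where $\sigma'$ is the density of the absolutely continuous part. These conditions become weaker as $n$ grows. Each of them implies that the essential spectrum is $E$ and that the absolutely continuous spectrum is essentially supported on $E$. Condition $(\mathrm S_1)$ is the one in \cite[Theorem~II]{EK24}.

On the side of the coefficients, we define for $n\ge2$
\begin{align*}
 e_n(x) & =[z^{2n}]\,\kappa(z)\Bigl(z^2M(z,x)-\frac12\Bigr), & I_n(y) & =\int_0^y e_n(x)dx.
\end{align*}
Since $\kappa=1-2z^2-2z^4-4z^6-\dots$, the first two densities are
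\begin{align}\label{eq:e23}
 e_2 & =p_2-2p_0+1, & e_3 & =p_4-2p_2-2p_0+2.
\end{align}

\begin{theorem}\label{thm:all}
Let $n\ge2$. For a bounded pair on $[0,\infty)$, the function $I_n$ is bounded from below, and the following are equivalent:
\begin{enumerate}
\item[(i)] $\sigma$ satisfies $(\mathrm S_n)$;
\item[(ii)] $I_n$ is bounded;
\item[(iii)] $\liminf_{y\to\infty}I_n(y)<\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:expl}
For a bounded pair on $[0,\infty)$, the following hold:
\begin{enumerate}
\item[(i)] $\sigma$ satisfies $(\mathrm S_2)$ if and only if $\mu-1\in H^{-1}$ and $u\in L^2$.
\item[(ii)] $\sigma$ satisfies $(\mathrm S_3)$ if and only if $\mu-1\in H^{-2}$ and $u(1+\mu)\in H^{-1}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Boundedness of the pair only expresses that zero is not in the spectrum. Indeed, by \cite[Theorem~6.1]{EK16} and \cite[Section~5]{EKd}, every Herglotz--Nevanlinna function that is analytic at zero equals $m(\,\cdot\,,0)$ for some bounded pair, up to an additive real constant. Theorem~\ref{thm:expl} therefore describes all spectral measures of the two classes. We will not use this below.
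\end{remark}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:p1}

Let $\mathcal A$ be the multiplicative group of all functions $F$ on the upper half-plane $\C_+$ such that
\begin{align}\label{eq:A}
 \log F(z)=c_0+c_1z+z^2\int_\R\frac{\xi(t)}{t^2(t-z)}dt,
\end{align}
where $c_0$, $c_1$ and $\xi$ are real, $\xi$ vanishes near zero and $|\xi(t)|\le C|t|$. This group contains the following functions:
\begin{itemize}
\item $-zh(z)$, where $h$ is a Herglotz--Nevanlinna function with an isolated pole at zero. Here $\pi\xi=\arg(-th(t))$ is bounded, and the Poisson formula gives
\begin{align}\label{eq:exp}
 \log(-zh(z))=c_0+z\int_\R\frac{\xi(t)}{t(t-z)}dt.
\end{align}
\item Real entire functions of exponential type that are positive at zero and have only real zeros. This follows from Hadamard's factorization, with $|\xi|$ the counting function of the zeros.
\item $\E^{c\kappa}$ for real $c$, by the integral representation of $m_0$.
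\end{itemize}

\begin{lemma}\label{lem:cont}
Suppose that $F\in\mathcal A$ extends meromorphically across $(-1/2,1/2)$, and let $Z_F(\lambda)$ be the number of its zeros minus the number of its poles between $0$ and $\lambda$. Then, for $n\ge2$ and with absolutely convergent integrals,
\[
 -[z^{2n}]\,\kappa\log F=\frac1\pi\int_E w_n\log|F|\,d\lambda+\int_{-1/2}^{1/2}w_nZ_F\,d\lambda.
\]
\end{lemma}

\begin{proof}
By symmetry, $\pi[z^{2n}]\kappa\log F$ is the imaginary part of the integral of $z^{-2n-1}\kappa\log F$ over a small upper half-circle. The integral in \eqref{eq:A} belongs to the Hardy space $H^2(\C_+)$, and $z^{1-2n}\kappa(z)=O(|z|^{-2})$ at infinity. We may therefore move the contour to the real axis, which gives
\[
 [z^{2n}]\,\kappa\log F=\frac1\pi\int_\R\frac{\im(\kappa\log F)(\lambda)}{\lambda^{2n+1}}d\lambda.
\]
On $E$ the integrand is $-w_n\log|F|$. In the gap it is $-\pi w_nZ_F$, because $\xi(\lambda)=-\operatorname{sgn}(\lambda)Z_F(\lambda)$ there.
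\end{proof}

Let $h$ be a Herglotz--Nevanlinna function that is analytic at zero, and let $\sigma_h$ be its measure. Denote by $N_h(\lambda)\le\infty$ the number of points of $\operatorname{supp}\sigma_h$ strictly between $0$ and $\lambda$, and put
\[
 Q_n(h)=\frac1{2\pi}\int_Ew_n\log\frac{\im m_0}{\im h}\,d\lambda+\int_{-1/2}^{1/2}w_nN_h\,d\lambda.
\]
Since $w_n=2\lambda^{-2n}\im m_0$ on $E$ and $-\log t\ge-t$, we have
\begin{align}\label{eq:low}
 Q_n(h)\ge-\int_E\lambda^{-2n}d\sigma_h\ge-4^{n-1}h'(0).
\end{align}
Moreover, $Q_n(h)$ is finite exactly when $\sigma_h$ satisfies $(\mathrm S_n)$.

\begin{lemma}\label{lem:lsc}
If the Herglotz--Nevanlinna functions $h_j$ are analytic for $|z|\le r$ and converge to $h$ uniformly there, then $Q_n(h)\le\liminf Q_n(h_j)$ for $n\ge2$.
\end{lemma}

\begin{proof}
The measures $\sigma_{h_j}$ converge vaguely to $\sigma_h$, vanish on $(-r,r)$, and $\int\lambda^{-2}d\sigma_{h_j}$ is bounded. Hence the finite measures $\lambda^{-2n}\sigma_{h_j}$ converge weakly. The first term of $Q_n(h)$ is the relative entropy of $\lambda^{-2n}\sigma_{m_0}$ with respect to $\lambda^{-2n}\sigma_h$, which is weakly lower semicontinuous \cite[Section~5]{KS}. For the second term, use $N_h\le\liminf N_{h_j}$ and Fatou's lemma.
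\end{proof}

\begin{lemma}\label{lem:step}
Let $x<y$ and $n\ge2$. Then $\psi_1(\,\cdot\,,x)/\psi_1(\,\cdot\,,y)$ belongs to $\mathcal A$, and
\[
 Q_n(m(\,\cdot\,,x))=Q_n(m(\,\cdot\,,y))+\int_x^ye_n(t)dt
\]
holds in $(-\infty,\infty]$.
\end{lemma}

\begin{proof}
Let $\phi$ be the solution of \eqref{eq:sys} with $\phi(z,x)=(0,1)$. Constancy of the Wronskian gives
\begin{align}\label{eq:F}
 F(z) & :=\frac{\psi_1(z,x)}{\psi_1(z,y)}=\frac{\phi_1(z,y)}{z}\,\bigl(-zh(z)\bigr), & h(z) & =m(z,y)-\frac{\phi_2(z,y)}{\phi_1(z,y)}.
\end{align}
By \eqref{eq:lag}, the zeros of $\phi_1(\,\cdot\,,y)$ are real and $h$ is a Herglotz--Nevanlinna function. At $z=0$, the function $\phi_1(z,y)/z$ equals $2\sinh\frac{y-x}2>0$ and $h$ has a pole. Thus $F\in\mathcal A$. Since $\kappa$ is even, \eqref{eq:ric} shows that $-[z^{2n}]\kappa\log F=\int_x^ye_n$.

We may assume that one of the two values of $Q_n$ is finite. Then one of the functions $m(\,\cdot\,,x)$, $m(\,\cdot\,,y)$ is meromorphic across the gap, and hence so are the other one and $F$. Normalizing $\psi$ locally to be analytic and non-zero, we see that $Z_F=N_{m(\cdot,x)}-N_{m(\cdot,y)}$. Finally, \eqref{eq:lag} gives $\im m(\lambda,y)=|F(\lambda)|^2\im m(\lambda,x)$ almost everywhere on $E$. The claim now follows from Lemma~\ref{lem:cont}.
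\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $J=[0,y)$, so that $m_J(\,\cdot\,,y)=m_0$. Lemma~\ref{lem:step} and \eqref{eq:stab} yield
\[
 Q_n(m_J(\,\cdot\,,0))=\int_0^ye_{n,J}(t)dt=I_n(y)+O(1).
\]
By \eqref{eq:low}, $I_n$ is bounded from below. By \eqref{eq:stab} again, $m_J(z,0)\to m(z,0)$ uniformly for $|z|\le r$ as $y\to\infty$, so (iii) implies (i) by Lemma~\ref{lem:lsc}. If (i) holds, then $I_n(y)=Q_n(m(\,\cdot\,,0))-Q_n(m(\,\cdot\,,y))$ is bounded from above by \eqref{eq:low}. This gives (ii), which in turn implies (iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:expl}}\label{sec:p2}

We first remove $u'$ from the linear term of the Riccati equation. The function $\hat M=\E^{2zu}M$ satisfies
\begin{align}\label{eq:hat}
 D\hat M=\E^{2zu}\nu+2zu\hat M+z^2\E^{-2zu}\hat M^2 .
\end{align}
Write $\hat M=\sum n_jz^j$ and put
\begin{align*}
 a & =n_0-1, & b & =n_1, & c & =n_2-1, & \tau & =1+\nu.
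\end{align*}
All $n_j$ are bounded, $n_0\ge0$, and \eqref{eq:hat} gives
\begin{gather}\label{eq:abc}
 Da=\nu-1,\qquad Db=2u\tau+2ua,\qquad Dc=2a+a^2+2ub+2u^2\nu,\\
 Dn_4=\tfrac23u^4\nu+2un_3+b^2+2n_0n_2-4un_0b+2u^2n_0^2.\notag
\end{gather}
These functions jump at atoms of $\dip$. To retain the chain rule, we parametrize the half-line by $\tau$-mass. Each atom then becomes an interval on which $x$ and $u$ are constant and the $n_j$ are linear. Derivatives of products and integrals against $\nu$ or $\tau$ are understood in this sense.

Inserting $p_0=n_0$, $p_2=n_2-2ub+2u^2n_0$ and $p_4=n_4-2un_3+2u^2n_2-\frac43u^3b+\frac23u^4n_0$ into \eqref{eq:e23}, we find
\begin{align}
 e_2 & =c'+a^2+2u^2(1+a+\nu),\label{eq:e2}\\
 e_3 & =n_4'+b^2+2(a+u^2)c-4uab+2u^2a^2+\tfrac23u^4(\tau+a)-\tfrac43u^3b.\notag
\end{align}
By \eqref{eq:abc}, we have $2(a+u^2)=c-c'-a^2-2ub-2u^2(\nu-1)$. Therefore
\begin{align}\label{eq:e3}
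 e_3=\bigl(n_4-\tfrac12c^2\bigr)'+\mathcal F-2ubc+\tfrac23u^4a-\tfrac43u^3b,
\end{align}
where
\[
 \mathcal F=b^2+c^2-a^2c-2(\nu-1)u^2c-4uab+2u^2a^2+\tfrac23u^4\tau.
\]

\begin{proof}[Proof of Theorem~\ref{thm:expl}\,{\rm(i)}]
Since $1+a\ge0$ and $1\le2(1+a)+4a^2$, formula \eqref{eq:e2} shows that $I_2$ is bounded if and only if $a\in L^2$ and $u\in L^2(\tau)$. Here $L^2(\tau)$ may be replaced by $L^2$. Indeed, if $a$, $u\in L^2$, then integrating $(au^2)'=(1+a-\nu)u^2+2auu'$ and using $u'^2\le C\tau$ gives
\[
 \int_0^yu^2d\tau\le C+C\Bigl(\int_0^yu^2d\tau\Bigr)^{1/2}.
\]
As $\mu-1=Da-(u^2)'$, the claim follows from Theorem~\ref{thm:all}.
\end{proof}

For the second part, we assign the weight one to $u$, $a$ and the weight two to $b$, $c$, and set
\[
 X=u^4+a^4+b^2+c^2.
\]
A monomial of weight $j$ is bounded in modulus by $X^{j/4}$.

\begin{lemma}\label{lem:X}
The conditions \eqref{eq:new} hold if and only if $\int X\,d\tau<\infty$.
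\end{lemma}

\begin{proof}
Suppose that $B=D^{-1}(u(1+\mu))\in L^2$. Integrating the identity $(u^3B)'=3u^2u'B+u^3B-u^4(1+\mu)$ gives
\[
 \int_0^yu^4\,d(1+\mu)\le C+C\Bigl(\int_0^yu^4d\mu\Bigr)^{1/2}.
\]
As $\nu\le2\mu$, both statements of the lemma imply $u\in L^4(\tau)$, which we now assume. Then $\nu-\mu=(u^2)'$ and $u(\nu-\mu)=\frac23(u^3)'$ lie in $H^{-1}$. Hence \eqref{eq:new} says that $A=D^{-1}a$ and $D^{-1}(u\tau)$ are in $L^2$. By \eqref{eq:abc},
\begin{align}\label{eq:bc}
 b & =2D^{-1}(u\tau)+2D^{-1}(ua), & c & =2A+D^{-1}(a^2+2ub+2u^2\nu).
\end{align}
The map $f\mapsto D^{-1}(f\tau)$ is bounded on $L^2(\tau)$ by Schur's test. Thus $\int Xd\tau<\infty$ implies \eqref{eq:new}.

Conversely, assume \eqref{eq:new} and let $S=1+\int_0^ya^4dx$. We integrate the identities
\begin{align*}
 (a^5)' & =5a^4(1+a-\nu),\\
 (aA^2)' & =(1+a-\nu)A^2+2aA(A-a),\\
 (a^3A)' & =3a^2A(1+a-\nu)+a^3(A-a)
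\end{align*}
over $[0,y)$. The first gives $\int_0^y a^4d\tau\le CS$ and the second gives $\int_0^y A^2d\tau\le CS^{1/2}$. The third then gives $S\le C+C\int_0^y|A|a^2d\tau\le CS^{3/4}$. So $S$ is bounded, $a\in L^4(\tau)$ and $A\in L^2(\tau)$. Now \eqref{eq:bc} shows that $b\in L^2$ and $c\in L^2(\tau)$. Finally, integrating $(ab^2)'=(1+a-\nu)b^2+2ab(b-2u\tau-2ua)$ yields $\int_0^yb^2d\tau\le C+C(\int_0^yb^2d\tau)^{1/2}$, so that $b\in L^2(\tau)$.
\end{proof}

The density $\mathcal F$ has no sign, but it is coercive up to a derivative and terms of higher weight. The form $\mathcal G$ in the next proof was suggested by expanding a Kotani-type identity \cite{Ko} at $z=0$.

\begin{lemma}\label{lem:coer}
There is a bounded function $\Phi$ such that $\mathcal F+\Phi'\ge(C^{-1}X-CX^{5/4})\tau$.
\end{lemma}

\begin{proof}
Put $\hat\nu=\nu-1$, $Y=c+\frac12a^2+\I b$, $Z=a+2\I u$ and
\begin{align*}
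 \Phi & =-\tfrac12ac^2-\tfrac12ab^2-\tfrac14a^3c-au^2c+\tfrac12a^2ub-\tfrac23u^3b-\tfrac3{40}a^5-\tfrac12a^3u^2,\\
 \mathcal G & =\frac\tau2\Bigl(|Y|^2+\frac14|Z|^4\Bigr)+\frac12\re\Bigl(\Bigl(\frac{\hat\nu}2-\I q\Bigr)Y\overline Z^2\Bigr).
\end{align*}
By \eqref{eq:abc}, up to terms of higher weight we have
\begin{align*}
 u' & =q, & a' & =-\hat\nu, & b' & =-2u(2+\hat\nu), & c' & =-2a.
\end{align*}
The omitted terms contribute to $\Phi'$ only monomials of weight five, multiplied by $1$ or $\nu$. Differentiating $\Phi$ by these four rules gives
\begin{align*}
 & 2a^2c+\tfrac12a^4+4uab+\tfrac83u^4+q\bigl(\tfrac12a^2b-2u^2b-2auc-a^3u\bigr)\\
 & \qquad+\hat\nu\bigl(\tfrac12b^2+\tfrac12c^2+\tfrac34a^2c+u^2c+aub+\tfrac38a^4+\tfrac12a^2u^2+\tfrac43u^4\bigr),
\end{align*}
and expanding $\mathcal G-\mathcal F$ gives the same expression. Hence $\mathcal F+\Phi'\ge\mathcal G-CX^{5/4}\tau$. Since $q^2\le\nu$, we have $|\hat\nu/2-\I q|\le\tau/2$. It follows that
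\[
 \mathcal G\ge\frac\tau4\Bigl(|Y|^2+\frac14|Z|^4\Bigr)\ge C^{-1}X\tau.\qedhere
\]
\end{proof}

To absorb the error term, we need a statement in the spirit of the theorems of Denisov--Rakhmanov \cite{De} and Remling \cite{Re}. We prove it directly, using an exponential representation as in \cite{GS}.

\begin{lemma}\label{lem:small}
If $I_3$ is bounded, then $X(x)\to0$ as $x\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:abc}, it suffices to show that $u$ and $a$ tend to zero.

\emph{Step 1: Trace formulas for truncated pairs.} For $J=[x,y)$, let $\psi^\pm$ be the solutions of the truncated system that equal $(1,m_0^{\pm1})\E^{\mp\kappa t/2}$ near $\pm\infty$. Define $\alpha$ by $\psi_1^+\psi_2^--\psi_2^+\psi_1^-=\alpha\kappa/z$. It is analytic on $\C\setminus E$. For $t\in\R$, the function $h_t=(\psi_2^+/\psi_1^+-\psi_2^-/\psi_1^-)(\,\cdot\,,t)$ is a Herglotz--Nevanlinna function by \eqref{eq:lag}. It has a pole at zero and satisfies
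\begin{align}\label{eq:ht}
 -zh_t(z)\,\psi_1^+(z,t)\psi_1^-(z,t)=\kappa(z)\alpha(z).
\end{align}
In the interior of $E$, \eqref{eq:lag} gives $\im h_t=(|\psi_1^+|^{-2}+|\psi_1^-|^{-2})\im m_0$. Together with \eqref{eq:ht}, this yields
\begin{align}\label{eq:arg}
 1\ge\sin\arg h_t(\lambda)\ge|\alpha(\lambda)|^{-1}.
\end{align}
Taking $t=x$ in \eqref{eq:ht}, we get
\begin{align*}
 \alpha & =\frac{\psi_1^+(\,\cdot\,,x)}{\psi_1^+(\,\cdot\,,y)}\cdot\frac{-zh_x}{\kappa}\cdot\E^{-\kappa(y-x)/2}, & \frac{-zh_x}{\kappa} & =1-\frac{z^2}{\kappa}\bigl(M_J(\,\cdot\,,x)-M_0\bigr).
\end{align*}
Since $\kappa=-z(m_0-1/m_0)$, all three factors belong to $\mathcal A$. Put $\delta(t)=\max_{|z|=r}|M(z,t)-M_0(z)|$. Lemma~\ref{lem:cont} and \eqref{eq:stab} show that
\begin{align}\label{eq:En}
\begin{split}
 \mathcal E_n(J) & :=\frac1\pi\int_Ew_n\log|\alpha|\,d\lambda+\int_{-1/2}^{1/2}w_nZ_\alpha\,d\lambda\\
 & \phantom{:}=I_n(y)-I_n(x)+O(\delta(x)+\delta(y)),
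\end{split}
\end{align}
where both integrands are non-negative.

\emph{Step 2: Intervals on which $\mathcal E_3$ is small.} For $|J|\ge1$ and $|\lambda|\ge1$, Gronwall's inequality gives $\log|\alpha(\lambda)|\le C|J||\lambda|$. As $w_2=\lambda^2w_3$, we obtain
\[
 \mathcal E_2(J)\le\Lambda^2\mathcal E_3(J)+C|J|\Lambda^{-2},\qquad\Lambda\ge1.
\]
Choose $J=[0,y)$ and $\Lambda=y^{1/4}$. Since $I_3$ is bounded, \eqref{eq:En} and \eqref{eq:e2} give $\int_0^y(u^2+a^2)dx=O(\sqrt y)$. Hence there are points $x_j\to\infty$ such that the integral of $u^2+a^2$ over $[x_j-1,x_j+j+1]$ tends to zero. Because $u$ is uniformly continuous and $a'\le C$, both $u$ and $a$ tend to zero uniformly on $[x_j,x_j+j]$.

By \eqref{eq:hat} and $M_0=1+z^2M_0^2$, the bounded function $R=\hat M-M_0-a$ satisfies $DR=z^2(\hat M+M_0)R+O(|u|+|a|)\tau$. For small $r$ it follows that
\[
 |R(z,x)|\le C\int_x^\infty\E^{(x-t)/2}(|u|+|a|)\,d\tau(t),\qquad|z|\le r,
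\]
and so $\delta(x_j)\to0$. Pass to an increasing subsequence along which $I_3(x_j)$ converges, and let $J_j=[x_j,x_{j+1})$. Then $\mathcal E_3(J_j)\to0$ by \eqref{eq:En}.

\emph{Step 3: Smallness on these intervals.} Let $J=J_j$. By \eqref{eq:exp},
\[
 \log\frac{-zh_t(z)}{\kappa(z)}=z\int_\R\frac{\xi_t(\lambda)}{\lambda(\lambda-z)}d\lambda,\qquad|\xi_t|\le1.
\]
On $E$, \eqref{eq:arg} gives $\pi|\xi_t|\le\arccos|\alpha|^{-1}$, and this bound tends to zero locally in measure as $j\to\infty$. In the gap, every zero of $h_t$ is a zero of $\alpha$ by \eqref{eq:ht}, and the zeros and poles of $h_t$ interlace. So $\xi_t$ vanishes on the largest interval around zero in the gap that contains no zero of $\alpha$. This interval exhausts the gap as $j\to\infty$. Consequently, the coefficients of $z$ and $z^2$ in $-zh_t/\kappa$ tend to zero, uniformly in $t\in\R$.

To compute them, insert $\psi_2^-/\psi_1^-=z^{-1}+g_0+g_1z+\dots$ into the Riccati equation $Dm=z(\nu_J+2q_Jm+m^2)$. This gives $g_0=-2u_J$ and $g_1+g_1'=-\nu_J+2(u_J^2)'$. With $\Pi=(1-\partial_x^2)^{-1}(\nu_J-1)$, we arrive at
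\[
 \frac{-zh_t(z)}{\kappa(z)}=1-2u_J(t)z-\bigl(2\Pi(t)+O(\|u_J\|_\infty^2)\bigr)z^2+\dots
\]
Thus $\|u_J\|_\infty$ and $\|\Pi\|_\infty$ tend to zero. Since $\Pi''\le\Pi+1\le C$, we have $\|\Pi'\|_\infty^2\le C\|\Pi\|_\infty$. Hence $a_J=\Pi+\Pi'$ tends to zero uniformly as well. For $t\in J_j$ we have
\begin{align*}
 u(t) & =u_J(t)+\E^{x_j-t}u(x_j), & a(t) & =a_J(t)+\E^{t-x_{j+1}}a(x_{j+1}),
\end{align*}
which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expl}\,{\rm(ii)}]
By Theorem~\ref{thm:all} and Lemma~\ref{lem:X}, we have to show that $I_3$ is bounded if and only if $\int Xd\tau<\infty$. Formula \eqref{eq:e3} gives $|I_3(y)|\le C+C\int_0^yXd\tau$, which proves one direction. Together with Lemma~\ref{lem:coer}, it also gives
\[
 I_3(y)\ge-C+\int_0^y\bigl(C^{-1}X-CX^{5/4}\bigr)d\tau,
\]
so the other direction follows from Lemma~\ref{lem:small}.
\end{proof}

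\section{The conservative Camassa--Holm flow}\label{sec:CH}

We now return to the isospectral problem on the whole line.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pair is bounded. The restrictions of $\mu-1$ and $u(1+\mu)$ to a half-line differ from smooth cut-offs by finite measures, which lie in $H^{-1}$. So \eqref{eq:new} holds on $[0,\infty)$ and, after a reflection, on $(-\infty,0)$. By Theorem~\ref{thm:expl}, both half-line spectral measures satisfy $(\mathrm S_3)$. The claim follows by comparing $K$ with $K_-\oplus K_+$.
\end{proof}

We will use two standard localization estimates, valid for every real exponent $r$. If $\chi\in C_c^\infty(\R)$, then $\sum_j\|\chi(\,\cdot-j)f\|_{H^r}^2\le C\|f\|_{H^r}^2$. By duality, $\|\sum f_j\|_{H^r}^2\le C\sum\|f_j\|_{H^r}^2$ if the $f_j$ are supported in disjoint unit intervals.

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:range}]
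Under \eqref{eq:range} the pair is bounded, $\mu-1\in H^{-2}$ and $u\in H^{-1}$. By Theorem~\ref{thm:main}, it remains to show that $u(\mu-1)\in H^{-1}$. This is clear for $t\ge-1$, since multiplication by $u$ is bounded on $H^1$.

Let $-2\le t<-1$. We may assume that $s=(1+t)/(1+2t)$, so that
\begin{align}\label{eq:crit}
 0<s & \le\frac13, & \frac1{2|t|}+\frac1{2(1-s)} & =1.
\end{align}
Choose $0\le\chi\in C_c^\infty(-1,1)$ such that $\chi_j=\chi(\,\cdot-j)$ satisfies $\sum\chi_j^2=1$. The sequences $A_j=\|\chi_ju\|_{H^s}$ and $B_j=\|\chi_j(\mu-1)\|_{H^t}$ are square summable. For a test function $f$, put $v_j=f\chi_ju$ and $F_j=\|f\|_{H^1(j-1,j+1)}$. Then $\|v_j\|_{H^1}\le CF_j$ and $\|v_j\|_{H^s}\le CF_jA_j$. It is enough to prove that
\begin{align}\label{eq:loc}
 \Bigl|\int v_j\chi_j\,d(\mu-1)\Bigr|\le CF_j(A_j+B_j).
\end{align}

We may assume $B_j>0$. Put $d=B_j^{1/|t|}$ and $\mu_j=\chi_j\mu$. By the choice of $d$, the integral of $|\hat\mu_j|^2$ over $|\xi|\le1/d$ is at most $C$. We now use a classical observation of Wiener: since $\mu_j$ and the Fej\'er kernel are non-negative, the integral $\int(1-d|\xi-\xi_0|)_+|\hat\mu_j(\xi)|^2d\xi$ is largest for $\xi_0=0$. Therefore
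\[
 \int_{|\xi|\le R}|\hat\mu_j(\xi)|^2d\xi\le C(1+Rd),\qquad R>0.
\]
Splitting the frequencies dyadically and using $0<s<1/2$, we get
\begin{align*}
 \Bigl|\int v_j\,d\mu_j\Bigr| & \le CF_j\sum_{R=1,2,4,\dots}\min\bigl(R^{-1},A_jR^{-s}\bigr)(1+Rd)^{1/2}\\
 & \le CF_j\Bigl(A_j+B_j^{\frac1{2|t|}}A_j^{\frac1{2(1-s)}}\Bigr).
\end{align*}
Since also $|\int v_j\chi_jdx|\le CF_jA_j$, estimate \eqref{eq:loc} follows from \eqref{eq:crit} and Young's inequality.
\end{proof}

For the converse, suppose that \eqref{eq:range} fails. We build the counterexample from \emph{bumps}. A bump is a unit interval tiled by $1/d$ copies of a \emph{cell} $[0,d)$, where $1/d$ is a large integer. Fix $0\le\chi\in C_c^\infty(0,1)$, symmetric about $1/2$, with $\chi(1/2)>0$ and $|\chi^{(i)}|\le1/2$ for $i\le3$. After increasing $s$ or $t$ if necessary, we are in one of the following three cases. In each of them we define the pair on the cell and a small number $\eps$.

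\begin{enumerate}
\item[(a)] $-3\le t<-2$. Take $u=0$, $\dip=1+\chi'''(x/d)$ and $\eps=d^2$.
\item[(b)] $-2\le s<-1$. Take $u=d\chi''(x/d)$, $\dip=1-u^2-u'^2$ and $\eps=d^2$.
\item[(c)] $-2\le t<-1$ and $0<s<(1+t)/(1+2t)$. Let $\theta=|t|/(1-s)$, so that $1<(1+\theta)/2<|t|$, and let $\ell=d^\theta$. Take
\[
 u=\sqrt{\ell d}\,\chi\Bigl(\frac12+\frac{x-d/2}{\ell}\Bigr),
\]
and let $\dip$ be the point mass at $d/2$ for which $\mu([0,d))=d$. This mass is at least $d/2$. Put $\eps=d^{-1}\int_0^du\,d\mu$, so that $\eps\asymp\sqrt{\ell d}=d^{(1+\theta)/2}$.
\end{enumerate}

Consider a single bump, with $u=0$ and $\mu=1$ outside of it. Its norms are estimated by taking anti-derivatives cell by cell and interpolating between integer exponents. In case (a), we have $u=0$ and $\|\mu-1\|_{H^t}=O(d^{|t|})$. In case (b), we have $\mu=1$ and $\|u\|_{H^s}=O(d^{1-s})$. In case (c), we have $\|u\|_{L^2}=O(\ell)$ and $\|u\|_{H^1}=O(1)$, and the first two anti-derivatives of $\mu-1$ vanish at the ends of each cell. So $\|u\|_{H^s}$ and $\|\mu-1\|_{H^t}$ are both $O(d^{|t|})$. In all cases there is thus an $\eta>0$ with
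\begin{align}\label{eq:norm}
 \|u\|_{H^s}+\|\mu-1\|_{H^t}=O(\eps^{1+\eta}).
\end{align}

Now let $|\lambda|>1/2$ and $k=\sqrt{\lambda^2-1/4}$. Outside of the bump, real solutions of \eqref{eq:SP} with $z=\lambda$ have the form $\re(v\E^{\I kx})$. Crossing a bump placed on $[x_0,x_0+1)$ changes $v$ into $\alpha v+\beta\E^{-2\I kx_0}\overline v$, where $\alpha$, $\beta$ do not depend on $x_0$ and $|\alpha|^2-|\beta|^2=1$. The next lemma shows that the reflection is much larger than the norms in \eqref{eq:norm}.

\begin{lemma}\label{lem:refl}
If $\sin k\ne0$, then $|\beta|/\eps$ has a finite positive limit as $d\to0$.
\end{lemma}

\begin{proof}
Put $p=\E^{-2\lambda u}$ and $V=\E^{2\lambda u}(\frac14-\lambda u+\lambda^2u^2-\lambda^2\mu)$. Let $\bar V$ be the mean of $V+k^2$ over the cell, and $R(x)=\int_0^x(V+k^2-\bar V)$. For a solution $g$, the functions
\begin{align*}
 y_1 & =\E^{-\lambda u}g, & y_2 & =\E^{\lambda u}(g'-\lambda u'g)-Ry_1
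\end{align*}
agree with $g$, $g'$ at the ends of the cell and satisfy $y'=(U+P)y$, where
\begin{align*}
 U & =\begin{pmatrix}0&1\\-k^2&0\end{pmatrix}, & P & =\begin{pmatrix}pR&p-1\\ \bar V-pR^2&-pR\end{pmatrix}.
\end{align*}
In all cases $P=O(d)$. So the transfer matrix of the cell is
\[
 \E^{dU}\Bigl(I+\int_0^dP\,dx+\Bigl[\int_0^dxP\,dx,\,U\Bigr]+O(d^4)\Bigr).
\]
We evaluate it in terms of $U$ and $W=\bigl(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\bigr)$.

In case (a), we have $p=1$, $\bar V=0$ and $R=-\lambda^2d\chi''(x/d)$. As $\int\chi''=\int x\chi''=0$, this gives $\int P=-\lambda^4d^3\|\chi''\|_2^2\,W$ and $\int xP=O(d^4)$.

In case (b), we have $p-1=-2\lambda u+2\lambda^2u^2+O(d^3)$ and
\[
 V+k^2=-\lambda(2k^2+1)u-\lambda^2(2k^2+1)u^2+O(d^3),
\]
so that $R=-\lambda(2k^2+1)d^2\chi'(x/d)+O(d^3)$. This gives $\int P=\lambda^2d^3\|\chi''\|_2^2\,(2U-W)+O(d^4)$ and $\int xP=O(d^4)$.

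In case (c), we have $\int|u|=O(\eps\ell)=o(d\eps)$ and $d^3=o(d\eps)$. Moreover, $\int(\E^{2\lambda u}-1)d\mu=2\lambda d\eps+O(d\eps^2)$, whence $\bar V=-2\lambda^3\eps+o(\eps)$. The function $pR$ is odd about $d/2$. This gives $\int P=-2\lambda^3d\eps\,W+o(d\eps)$ and $\int xP=o(d\eps)$.

The transfer matrix of the cell is therefore always $\E^{dU}(I+d\eps(\gamma W+\gamma'U)+o(d\eps))$, with constants $\gamma\ne0$ and $\gamma'$. Its power with exponent $1/d$ is
\[
 \E^U\Bigl(I+\eps\int_0^1\E^{-xU}(\gamma W+\gamma'U)\E^{xU}dx+o(\eps)\Bigr).
\]
Reading off an off-diagonal entry in the eigenbasis $(1,\pm\I k)$ of $U$, we find that $|\beta|/\eps\to|\gamma\sin k|/(2k^2)$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:range}]
Choose bumps with $\eps_j\asymp j^{-1/2}$, and place the $j$-th one on $[x_j,x_j+1)$ for some $x_j\in[4^j,2\cdot4^j]$. Put $u=0$ and $\dip=1$ on the rest of $[0,\infty)$, and extend the pair evenly to $\R$. By \eqref{eq:norm}, we have $u\in H^s$ and $\mu-1\in H^t$. It suffices to find positions $x_j$ for which the half-line spectral measure $\sigma$ is singular on $E$.

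Let $\phi$ be the solution of \eqref{eq:sys} with $\phi(z,0)=(0,1)$, and write $\phi_1(\lambda,x)=\re(v_j(\lambda)\E^{\I kx})$ between the $j$-th bump and the next one. With $h$ as in \eqref{eq:F} for $x=0$, the Herglotz--Nevanlinna function
\[
 -\frac1{h(z)}=\frac{\phi_1(z,y)\psi_1(z,y)}{\psi_1(z,0)}
\]
differs from $\phi_1(z,y)^2m(z,0)$ by a real entire function, and its derivative at zero is $1-\E^{-y}$. Hence $\int\lambda^{-2}\phi_1(\lambda,y)^2d\sigma(\lambda)\le1$ for all $y$. Averaging over $y\in[x_j+1,x_j+2]$ shows that $\int_\Omega|v_j|^2d\sigma$ is bounded in $j$ for each compact set $\Omega$ in the interior of $E$. By Fatou's lemma, $\sigma$ is singular on $E$ provided that some subsequence of $|v_j|$ tends to infinity Lebesgue almost everywhere on $E$.

To arrange this, take the $x_j$ independent and uniformly distributed in $[4^j,2\cdot4^j]$, and fix $\lambda$ with $\sin k\ne0$. The distribution of $2kx_j$ modulo $2\pi$ is within $O(4^{-j})$ of the uniform one in total variation. Moreover,
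\[
 \frac1{2\pi}\int_0^{2\pi}|\alpha+\beta\E^{\I\varphi}|^{-1}d\varphi=1-\frac14|\beta|^2+O(|\beta|^4)
\]
when $|\alpha|^2=1+|\beta|^2$ and $\beta\to0$. For large $j$, the expectations thus satisfy
\[
 \mathbb E\,|v_j|^{-1}\le\Bigl(1-\frac15|\beta_j|^2+O(4^{-j})\Bigr)\mathbb E\,|v_{j-1}|^{-1}.
\]
Since $\sum|\beta_j|^2=\infty$ by Lemma~\ref{lem:refl}, they tend to zero. By dominated convergence, $\mathbb E\int_E\min(1,|v_j|^{-1})\lambda^{-2}d\lambda\to0$. Along a subsequence we then have $|v_j(\lambda)|\to\infty$ for almost every $\lambda\in E$ and almost every choice of positions, as required.
\end{proof}

\end{document}
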